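\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A short proof of ill-posedness for the hydrostatic Euler\\ and singular Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the ill-posedness theorems of Han-Kwan and Nguyen for the hydrostatic Euler, kinetic incompressible Euler and Vlasov-Dirac-Benney equations. In layer variables, one contraction argument produces a solution that leaves an unstable equilibrium at time $-\infty$, and the theorems follow by rescaling it. The proof also shows that the flow is discontinuous from $H^s$ to $L^2$.
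\end{abstract}

\section{Introduction}

This paper revisits three nonlocal equations whose ill-posedness was established by Han-Kwan and Nguyen \cite{HKN}. Hadamard's notion of well-posedness, in the form used there, has three requirements:
\begin{itemize}
\item existence of a solution for a short time;
\item uniqueness;
\item H\"older continuous dependence on the data.
\end{itemize}
For first-order quasilinear systems with a non-real characteristic speed, M\'etivier \cite{M} proved that the last requirement fails, even with an arbitrary loss of derivatives. The proof in \cite{HKN} extends this to a nonlocal setting. It enlarges each equation to a system for the unknown and its derivatives, and proves sharp semigroup bounds for functions analytic in all variables. It then runs a weighted Cauchy-Kovalevskaya scheme over a logarithmically long time, with parameters tuned to the H\"older exponent.

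We prove the same theorems without any of these steps. In layer variables, the three equations take the form $\partial_tw+\partial_xF(w)=0$, where $F$ is a polynomial on a fixed Banach space and $F'(0)$ is a \emph{bounded} operator. A non-real eigenvalue of $F'(0)$, not necessarily the most unstable one, gives a nonzero solution on $t<0$ that decays exponentially as $t\to-\infty$. Dilations of this one \emph{ancient} solution then deal with all H\"older exponents at once. We never have to compare it with a growing mode: it is enough that it is not zero.

Both ingredients have a history. Layer (or multiphase) variables go back to Zakharov \cite{Z}, and were used by Grenier \cite{G} and Brenier \cite{Br}; see also \cite{BB,BEH}. Baradat \cite{Ba} used them to prove H\"older ill-posedness of the two kinetic models near measures, in terms of macroscopic observables, keeping the sharp semigroup bounds and the Cauchy-Kovalevskaya scheme. Our fixed point argument is adapted from the work of Duchon and Robert \cite{DR} on vortex sheets, where Caflisch and Orellana \cite{CO} obtained ill-posedness by rescaling exact solutions. Albritton and Ogden \cite{AO} followed this route for finite systems with no real characteristic speed. Our contribution is to carry it out on the layer equations, which have a continuum of real speeds, and to return to classical solutions in the original variables.

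\subsection{Hydrostatic Euler equations}

Let $\T=\R/\mathbb Z$. In terms of the vorticity $\omega(t,x,z)$, the hydrostatic Euler equations on $\T\times[-1,1]$ are
\begin{equation}\label{hydro}
\partial_t\omega+u\partial_x\omega+v\partial_z\omega=0,\qquad (u,v)=(\partial_z\varphi,-\partial_x\varphi),\qquad \partial_z^2\varphi=\omega,\qquad \varphi|_{z=\pm1}=0.
\end{equation}
They are locally solvable for convex velocity profiles \cite{Br,MW} and for analytic data \cite{KTVZ}. Any shear flow $u=U(z)$ of zero mean is a steady state. Renardy \cite{R} showed that its linearization is ill-posed when
\begin{equation}\label{ray}
\int_{-1}^1\frac{dz}{(U(z)-c)^2}=0\qquad\text{for some $c$ with }\Im c>0.
\end{equation}
The following statement contains \cite[Theorem 1.1]{HKN}.

\begin{theorem}[Hydrostatic Euler equations]\label{t-hydro}
There are flows $U\in C^\infty([-1,1])$ of zero mean satisfying \eqref{ray}. For any such $U$ and any $s\in\N$, one can find a point $(x_0,z_0)\in\T\times(-1,1)$, times $t_\eps=\cO(\eps)$ and classical solutions $\omega_\eps$ of \eqref{hydro} on $[0,t_\eps]$ such that, for all $\alpha\in(0,1]$ and $k\in\N$,
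\[
\lim_{\eps\to0}\frac{\|\omega_\eps-U'\|_{L^2([0,t_\eps]\times B(x_0,\eps^k)\times B(z_0,\eps^k))}}{\|\omega_\eps(0)-U'\|^\alpha_{H^s(\T\times(-1,1))}}=+\infty.
\]
Moreover, the denominator tends to $0$, while $\|\omega_\eps(t_\eps)-U'\|_{L^2(\T\times(-1,1))}$ is a positive constant.
\end{theorem}

In \cite{HKN}, the flow $U$ is analytic, $t_\eps=\cO(\eps|\log\eps|)$, and the last assertion is absent.

\subsection{Kinetic incompressible Euler and Vlasov-Dirac-Benney equations}

These models are quasineutral limits of the Vlasov-Poisson system. Both consist of the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf-\nabla_x\varphi\cdot\nabla_vf=0,\qquad (x,v)\in\T^3\times\R^3,
\end{equation}
and of a closure relation, which we index by $\kappa\in\{0,1\}$:
\begin{equation}\label{closure}
\int f\,dv=1+\kappa\varphi.
\end{equation}
For $\kappa=0$ this is the kinetic incompressible Euler system, in which $\varphi$ is a Lagrange multiplier. For $\kappa=1$ it is the Vlasov-Dirac-Benney system. The latter is well-posed for Penrose stable data \cite{HKR}, and its linearization near an unstable equilibrium is ill-posed \cite{BN}. For an equilibrium $\mu(v)$ and waves in the direction $x_1$, the instability condition is
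\begin{equation}\label{pen}
\int_{\R^3}\frac{\mu(v)\,dv}{(v_1-c)^2}=\kappa\qquad\text{for some $c$ with }\Im c>0.
\end{equation}
The next statement contains \cite[Theorem 1.2]{HKN}. We write $\langle v\rangle=(1+|v|^2)^{1/2}$.

\begin{theorem}[Singular Vlasov equations]\label{t-kin}
There are probability densities $\mu\in C_c^\infty(\R^3)$ satisfying \eqref{pen} for both values of $\kappa$. Fix $\kappa$, any probability density $\mu\in C_c^\infty(\R^3)$ satisfying \eqref{pen}, and $s\in\N$. One can find a point $(x_0,v_0)$, times $t_\eps=\cO(\eps)$ and classical solutions $f_\eps\ge0$ of \eqref{vlasov}--\eqref{closure} on $[0,t_\eps]$ such that, for all $\alpha\in(0,1]$ and $m,k\in\N$,
\[
\lim_{\eps\to0}\frac{\|f_\eps-\mu\|_{L^2([0,t_\eps]\times B(x_0,\eps^k)\times B(v_0,\eps^k))}}{\|\langle v\rangle^m(f_\eps(0)-\mu)\|^\alpha_{H^s(\T^3\times\R^3)}}=+\infty.
\]
Moreover, the denominator tends to $0$, while $\|f_\eps(t_\eps)-\mu\|_{L^2(\T^3\times\R^3)}$ is a positive constant.
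\end{theorem}

The theorem of \cite{HKN} asserts that some equilibrium has this limit property; its proof works with analytic equilibria instead of compactly supported ones. Our argument is the same in every dimension.

\bigskip

Section \ref{s-abs} contains the part of the proof common to all three equations. Theorems \ref{t-hydro} and \ref{t-kin} are deduced in Sections \ref{s-hydro} and \ref{s-kin}. An appendix, on which nothing else depends, treats the abstract criterion of \cite{HKN} that our proof bypasses.

\section{An abstract framework based on ancient solutions}\label{s-abs}

\subsection{Conservation laws in a Banach space}

Let $(E,|\cdot|)$ be a real Banach space, and consider
\begin{equation}\label{law}
\partial_tw+\partial_x\big(Aw+N(w)\big)=0,\qquad x\in\T,\qquad w(t,x)\in E.
\end{equation}
Here $A$ is a bounded operator, and $N$ is a finite sum of terms $N_j(w,\dots,w)$, with $N_j$ bounded and $j$-linear, $j\ge2$. These maps extend to the complexification $E_{\mathbb C}$. We make two assumptions.
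\begin{enumerate}
\item[\bf (H.1)] (\emph{Instability}) $Ag=cg$ for some nonzero $g\in E_{\mathbb C}$ and some $c$ with $\Im c>0$.
\item[\bf (H.2)] (\emph{Gap}) For some $\sigma\in(0,\Im c)$, the line $\Im\zeta=\sigma$ does not meet the spectrum of $A$.
\end{enumerate}

\begin{theorem}\label{t-anc}
Under {\bf (H.1)}--{\bf (H.2)}, equation \eqref{law} has a smooth solution $w\not\equiv0$ on $(-\infty,0)\times\T$, with $\sup|w|$ as small as we wish, such that $\sup_x|\partial_x^jw(t,x)|=\cO(e^{\sigma t})$ as $t\to-\infty$ for every $j\ge0$.
\end{theorem}

\begin{proof}
Let $X$ be the Banach space of series $w=\sum_{n\in2\pi\mathbb Z}w_n(t)e^{inx}$, with $w_n:(-\infty,0]\to E_{\mathbb C}$ continuous and $w_{-n}=\overline{w_n}$, for which
\[
\|w\|=\sum_n\ \sup_{t\le0}\ e^{-\sigma|n|t}|w_n(t)|<\infty.
\]
Since $e^{\sigma|n|t}e^{\sigma|n'|t}\le e^{\sigma|n+n'|t}$ for $t\le0$, each $N_j$ is bounded on $X$. Hence, for small $\delta$, the map $N$ is $C\delta$-Lipschitz on the ball $\|w\|\le2\delta$.

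Let $\Gamma_-$ and $\Gamma_+$ be positively oriented contours, lying strictly below and strictly above the line $\Im\zeta=\sigma$, which enclose the corresponding parts of the spectrum of $A$. Set
\[
G(t)=\pm\frac1{2\pi i}\oint_{\Gamma_\mp}e^{-it\zeta}(\zeta-A)^{-1}\,d\zeta\qquad\text{for }\pm t>0.
\]
Then $G'=-iAG$ for $t\ne0$, $G(0^+)-G(0^-)=\mathrm{Id}$, and $|G(t)|\le Ce^{\sigma t-\eta|t|}$ for some $\eta>0$. For $h\in X$, define $Sh$ by
\[
(Sh)_n(t)=-in\int_{-\infty}^0G\big(n(t-\tau)\big)h_n(\tau)\,d\tau,\qquad (Sh)_{-n}=\overline{(Sh)_n}\qquad(n>0),
\]
and $(Sh)_0=0$. Mode by mode, $\partial_tSh+\partial_x(ASh+h)=0$. The operator $S$ is bounded on $X$, because the integration in time absorbs the factor $n$:
\[
e^{-\sigma nt}|(Sh)_n(t)|\le C\int_{-\infty}^0ne^{-\eta n|t-\tau|}\,e^{-\sigma n\tau}|h_n(\tau)|\,d\tau\le\frac{2C}\eta\sup_{\tau\le0}e^{-\sigma n\tau}|h_n(\tau)|.
\]

The growing mode $\ell=\Re(e^{2\pi i(x-ct)}g)$ solves $\partial_t\ell+A\partial_x\ell=0$, and it lies in $X$ since $\Im c>\sigma$. Normalize $g$ so that $\|\ell\|=\delta$. For small $\delta$, the map
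\[
w\longmapsto\ell+SN(w)
\]
is a contraction of the ball $\|w\|\le2\delta$. Its fixed point $w$ solves \eqref{law} mode by mode, and $w\ne0$ because $\ell\neq0$. The Fourier coefficients of $w$ and $N(w)$ are $\cO(e^{\sigma|n|t})$. So for $t<0$ the series can be differentiated termwise, once in $t$ and any number of times in $x$; the equation then gives the higher time derivatives. The decay follows from the same bound, since $w_0=0$.
\end{proof}

\subsection{The layer equations}

Let $I$ be a compact interval, $\vartheta$ a probability density on $I$, and write $[q]=\int_Iq(a)\vartheta(a)\,da$. Layers labelled by $a\in I$, with thickness $H(t,x,a)$, velocity $V(t,x,a)$ and a common pressure $p(t,x)$, obey
\begin{equation}\label{layer}
\partial_tH+\partial_x(HV)=0,\qquad\partial_tV+V\partial_xV+\partial_xp=0,\qquad[H]=1+\kappa p,
\end{equation}
where $\kappa\in\{0,1\}$. Each $U\in C^\infty(I)$ gives a steady state $(H,V)=(1,U)$, to which we attach the function
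\[
D(c)=\big[(U-c)^{-2}\big].
\]

\begin{proposition}\label{p-layer}
Suppose that $D(c)=\kappa$ for some $c$ with $\Im c>0$, and let $r\ge2$. Then \eqref{layer} has a $C^r$ solution on $(-\infty,0)\times\T\times I$ with the following properties.
\begin{enumerate}
\item[(i)] $|H-1|+|V-U|\le\frac12$, and $\|(H-1,V-U)(t)\|_{C^r(\T\times I)}=\cO(e^{\sigma t})$ as $t\to-\infty$, for some $\sigma>0$.
\item[(ii)] $\partial_aV=U'H$. If $\kappa=0$, then also $[HV]=[U]$.
\item[(iii)] $\partial_xp\not\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the system
\begin{equation}\label{mod}
\partial_tH+\partial_x(HV-J)=0,\qquad\partial_tV+\partial_x\big(\tfrac12V^2+p\big)=0,\qquad
(J,p)=\begin{cases}\big([HV],\,-[HV^2]\big)&\text{if }\kappa=0,\\ \big(0,\,[H]-1\big)&\text{if }\kappa=1.\end{cases}
\end{equation}
It has the form \eqref{law}, with $w=(H-1,V-U)$ and $E=C^r(I)^2$. Its linear part is $A=A_0+K$, where
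\[
A_0(h,q)=(Uh+q,\,Uq),\qquad
K(h,q)=\begin{cases}-\big([Uh+q],\,[U^2h+2Uq]\big)&\text{if }\kappa=0,\\ \big(0,\,[h]\big)&\text{if }\kappa=1.\end{cases}
\]

To check {\bf (H.1)}, take $g=\big((U-c)^{-2},-(U-c)^{-1}\big)$. Then $(A_0-c)g=(0,-1)$. Also $Kg=(-cD(c),1-c^2D(c))$ if $\kappa=0$, and $Kg=(0,D(c))$ if $\kappa=1$. In both cases $Kg=(0,1)$, so $Ag=cg$.

To check {\bf (H.2)}, let $\Im\zeta>0$. The triangular operator $A_0-\zeta$ is invertible, and $K$ takes values in the plane of constant pairs. Thus $A-\zeta$ is invertible as soon as the restriction of $\mathrm{Id}+K(A_0-\zeta)^{-1}$ to this plane is. The determinant of this restriction is holomorphic in $\zeta$ and tends to $1$ at infinity, so it has at most countably many zeros. Some line $\Im\zeta=\sigma\in(0,\Im c)$ avoids them all.

Theorem \ref{t-anc} now gives a solution $(H,V)\not\equiv(1,U)$ of \eqref{mod} satisfying (i). The rest follows from a remark on transport equations on $(-\infty,0)\times\T$, proved by following characteristics backward:
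\begin{equation}\label{tr}
\begin{gathered}
\text{if $b$ is smooth, $\partial_tq+b\,\partial_xq=0$, and $q$ tends uniformly to a constant as $t\to-\infty$,}\\
\text{then $q$ is equal to that constant.}
\end{gathered}
\end{equation}
For $\kappa=1$, system \eqref{mod} is \eqref{layer}. For $\kappa=0$, averaging the first equation gives $\partial_t[H]=0$, so $[H]=1$ by (i). Consequently,
\[
\partial_tJ=-\partial_x[HV^2]+[V]\,\partial_xJ-[H]\,\partial_xp=[V]\,\partial_xJ.
\]
By \eqref{tr}, $J$ is the constant $[U]$, and \eqref{layer} holds in this case too.

Next, $H$ and $\partial_aV$ both solve $\partial_tq+\partial_x(Vq)=0$. For each $a$, the ratio $\partial_aV/H$ is therefore transported by $V$, and it equals $U'(a)$ by \eqref{tr}. This proves (ii). Finally, if $\partial_xp\equiv0$, then \eqref{tr} gives first $V\equiv U$ and then $H\equiv1$, a contradiction.
\end{proof}

\subsection{Rescaling}

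Equations \eqref{hydro} and \eqref{vlasov}--\eqref{closure} are invariant under translations in $(t,x)$ and under the dilations $(t,x)\mapsto(nt,nx)$, for integers $n\ge1$, applied to the unknown and to $\varphi$. The next lemma will be used with $W=\omega-U'$ and with $W=f-\mu$.

\begin{lemma}\label{l-scale}
Let $\Omega\subset\R^d$ be an open ball. Let $W\not\equiv0$ be of class $C^s$ on $(-\infty,0)\times\T^d\times\overline\Omega$, with $\|W(t)\|_{C^s}=\cO(e^{\sigma t})$ as $t\to-\infty$ for some $\sigma>0$. Then there are a point $z_0\in\Omega$, times $t_\eps=\cO(\eps)$, and functions $W_\eps$ on $[0,t_\eps]\times\T^d\times\Omega$, obtained from $W$ by these symmetries, such that for each $k\in\N$ and small $\eps$,
\[
0<\|W_\eps(0)\|_{H^s}\lesssim\eps^{-2s}e^{-1/\eps},\qquad
\|W_\eps\|_{L^2([0,t_\eps]\times B(0,\eps^k)\times B(z_0,\eps^k))}\gtrsim\eps^{(k+3)(d+\frac12)}.
\]
Moreover, $\|W_\eps(t_\eps)\|_{L^2(\T^d\times\Omega)}$ is a positive constant.
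\end{lemma}

In particular, the second norm divided by any positive power of the first tends to $+\infty$.

\begin{proof}
Choose $(t_*,x_*,z_0)$ and $b>0$ such that $|W|\ge b$ on $[t_*-b,t_*]\times B(x_*,b)\times B(z_0,b)$. For small $\eps$, the intermediate value theorem gives $\tau_\eps<t_*-b$ with $\|W(\tau_\eps)\|_{C^s}=e^{-1/\eps}$. The decay of $W$ forces $|\tau_\eps|=\cO(1/\eps)$. With $n=\lceil\eps^{-2}\rceil$, put
\[
W_\eps(t,x,z)=W(\tau_\eps+nt,\,x_*+nx,\,z),\qquad t_\eps=\frac{t_*-\tau_\eps}n=\cO(\eps).
\]
The bounds on $W_\eps(0)$ are immediate, and $\|W_\eps(t_\eps)\|_{L^2}=\|W(t_*)\|_{L^2}$. For small $\eps$, the length $l=\eps^{k+3}$ is less than both $b/n$ and $\eps^k$. Hence $|W_\eps|\ge b$ on $[t_\eps-l,t_\eps]\times B(0,l)\times B(z_0,l)$, which gives the lower bound.
\end{proof}

\section{Ill-posedness of the hydrostatic Euler equations}\label{s-hydro}

To prove Theorem \ref{t-hydro}, take $I=[-1,1]$, $\vartheta=\frac12$ and $\kappa=0$. Condition \eqref{ray} then says that $D(c)=0$.

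\subsection{An unstable shear flow}

We use the same example as \cite{HKN}, namely $U(z)=\tanh(\beta z)$. As $U$ is odd, it has zero mean, and
\begin{equation}\label{Dg}
D(i\gamma)=\left[\frac{U^2-\gamma^2}{(U^2+\gamma^2)^2}\right]
\end{equation}
is real for $\gamma>0$. It is negative at $\gamma=1$. At $\gamma=\frac12$ it tends to $\frac{12}{25}$ as $\beta\to\infty$, by dominated convergence. For large $\beta$ it therefore vanishes in between.

\subsection{Conclusion}

Let $U$ be any flow as in the theorem, and let $(H,V,p)$ be given by Proposition \ref{p-layer} with $r=s+2$. Since $H\ge\frac12$ and $[H]=1$, the height
\[
Z(t,x,a)=-1+\int_{-1}^aH\,da'
\]
is, for each $(t,x)$, a diffeomorphism of $[-1,1]$. Define $\varphi$ by
\[
\varphi(t,x,Z)=\int_{-1}^aHV\,da',
\]
and set $(u,v,\omega)=(\partial_z\varphi,-\partial_x\varphi,\partial_z^2\varphi)$. The function $\varphi$ vanishes at $z=\pm1$, because $[HV]=[U]=0$. Differentiating twice in $a$ and using (ii), we find
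\begin{equation}\label{uo}
u(t,x,Z)=V,\qquad\omega(t,x,Z)=U'(a).
\end{equation}
The equation for $H$, integrated in $a$, gives $\partial_tZ+\partial_x(\varphi(t,x,Z))=0$, that is, $(\partial_t+V\partial_x)Z=v(t,x,Z)$. Applying $\partial_t+V\partial_x$ to \eqref{uo} thus yields
\[
\partial_tu+u\partial_xu+v\partial_zu=-\partial_xp,\qquad\partial_t\omega+u\partial_x\omega+v\partial_z\omega=0.
\]
So $\omega$ solves \eqref{hydro}. The difference $W=\omega-U'$ is not identically zero: otherwise $(u,v)=(U,0)$ and $\partial_xp\equiv0$, contrary to (iii).

By (i), the function $W(t,x,Z)=U'(a)-U'(Z)$ is $\cO(e^{\sigma t})$ in $C^s$ of the variables $(x,a)$. Since $\partial_aZ\ge\frac12$, the inverse of $(x,a)\mapsto(x,Z)$ stays bounded in $C^r$ as $t\to-\infty$. Hence $\|W(t)\|_{C^s}=\cO(e^{\sigma t})$, and Lemma \ref{l-scale} proves Theorem \ref{t-hydro}, with $x_0=0$.\qed

\section{Ill-posedness of the singular Vlasov equations}\label{s-kin}

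We turn to Theorem \ref{t-kin}. Write $v=(v_1,v')$. For a smooth probability density $\mu$ supported in $\{|v|\le R\}$, take
\[
I=[-R-2,R+2],\qquad\vartheta(a)=\int\mu(a,v')\,dv',\qquad U(a)=a.
\]
Condition \eqref{pen} then says that $D(c)=\kappa$.

\subsection{An unstable equilibrium}

Let $\mu$ be even in $v_1$ and supported in $\{\frac14\le|v_1|\le\frac12\}$. Formula \eqref{Dg} holds again, and its right-hand side is continuous for $\gamma\in[0,1]$. It is at least $4$ at $\gamma=0$ and negative at $\gamma=1$. So it takes both values $0$ and $1$ on $(0,1)$.

\subsection{Conclusion}

Let $\mu$ be any density as in the theorem, and let $(H,V,p)$ be given by Proposition \ref{p-layer} with $r=s+2$. Here $\partial_aV=H\ge\frac12$ and $|V-a|\le\frac12$. Thus $a\mapsto V$ is a diffeomorphism onto an interval containing $[-R-1,R+1]$. Define
\begin{equation}\label{deff}
f\big(t,x,V(t,x_1,a),v'\big)=\mu(a,v'),\qquad\varphi(t,x)=p(t,x_1),
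\end{equation}
and extend $f$ by zero. Then $f$ is nonnegative, of class $C^r$, and supported in $\{|v|\le R+\frac12\}$.

Applying $\partial_t+V\partial_{x_1}$ to the first identity in \eqref{deff} and using the equation for $V$, we obtain \eqref{vlasov}. The change of variables $v_1=V$ gives
\[
\int f\,dv=[\partial_aV]=[H]=1+\kappa\varphi,
\]
which is \eqref{closure}. The difference $W=f-\mu$ is not identically zero: otherwise \eqref{vlasov} would give $\partial_{x_1}p\,\partial_{v_1}\mu\equiv0$, contrary to (iii).

By (i), the function $W(t,x,V,v')=\mu(a,v')-\mu(V,v')$ is $\cO(e^{\sigma t})$ in $C^s$ of the variables $(x,a,v')$. Changing variables as in Section \ref{s-hydro}, we get $\|W(t)\|_{C^s}=\cO(e^{\sigma t})$. Now apply Lemma \ref{l-scale} with $\Omega=B(0,R+1)$. On this ball, $\langle v\rangle^m$ and its derivatives are bounded, and Theorem \ref{t-kin} follows.\qed

\appendix
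\section{The abstract criterion of Han-Kwan and Nguyen}

In \cite{HKN}, the two theorems are derived from a general criterion, \cite[Theorem 2.1]{HKN}, which does not assume dilation invariance. For completeness, we prove it by summing a series with Nagumo's weights \cite{N}.

The criterion concerns a real equation on $\T^d\times\Omega$, with $\Omega\subset\R^{d'}$ open. For $\mathcal U(t,x,z)=u(t/\eps,x/\eps,z)$ and $1/\eps\in\N$, the equation is assumed to become
\[
\partial_\tau u-Lu=B(u,u)+\eps Ru,\qquad u=u(\tau,y,z),
\]
understood in Duhamel form. Here $L$ is linear and independent of $\eps$, $B$ is bilinear and $R$ is linear ($B=Q+\eps R_2$ and $R=R_1$ in \cite{HKN}). One is given Banach norms $\|\cdot\|_{\delta,\delta'}$, nondecreasing in both indices, which control all weighted Sobolev norms. The assumptions, for some $\gamma_0>0$, are as follows.
\begin{enumerate}
\item[(a)] $\|\partial_yh\|_{\delta,\delta'}\le\frac{\delta_1}{\delta_1-\delta}\|h\|_{\delta_1,\delta'}$ and $\|\partial_zh\|_{\delta,\delta'}\le\frac{\delta_1'}{\delta_1'-\delta'}\|h\|_{\delta,\delta_1'}$ for $\delta<\delta_1$ and $\delta'<\delta_1'$.
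\item[(b)] $\|B(f,h)\|\le C\|f\|\|\nabla h\|$ and $\|Rh\|\le C(\|h\|+\|\nabla h\|)$, uniformly in $\delta,\delta',\eps$.
\item[(c)] For $\Lambda>\gamma_0$ and small $\delta'$, one has $\|e^{\tau L}h\|_{\delta,\delta'}\le C_\Lambda\|h\|_{\delta+\Lambda\tau,\delta'}$.
\item[(d)] For each $\eta>0$ there are $k_0\ge1$ and an eigenpair $Lg=\lambda g$ with $\Re\lambda\ge(\gamma_0-\eta)k_0$, such that $\|g\|_{\delta,\delta'}\le Ce^{k_0\delta}$ for all $\delta$ and small $\delta'$.
\end{enumerate}
The last bound says that $k_0$ is the frequency of $g$. The list of hypotheses in \cite{HKN} mentions only that $\|g\|_{\delta,\delta'}$ is finite, but the proof there uses the stronger bound $\|g\|_{\delta,\delta'}\lesssim1$ for $\delta$ of order $|\log\eps|$.

\begin{proposition}
Under {\rm(a)--(d)}, for all $m,s,k\in\N$ and $\alpha\in(0,1]$ there are a point $(x_0,z_0)$, times $t_\eps=\cO(\eps|\log\eps|)$ and solutions $\mathcal U_\eps$ such that
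\[
\|\mathcal U_\eps\|_{L^2([0,t_\eps]\times B(x_0,\eps^k)\times B(z_0,\eps^k))}\big/\|\langle z\rangle^m\mathcal U_\eps(0)\|_{H^s}^\alpha\longrightarrow+\infty.
\]
\end{proposition}

\begin{proof}
Fix a large $M$, apply (d) with $\eta=\gamma_0/(8M)$, and fix a small $\delta'$. Set
\[
\delta_0=\frac{M|\log\eps|}{k_0},\quad T=\frac{\delta_0}{\gamma_0+3\eta},\quad|h|_\theta=\|h\|_{\theta\delta_0,\theta\delta'},\quad\rho(\theta,\tau)=1-\theta-\frac{(\gamma_0+2\eta)\tau}{\delta_0}.
\]
Define $u_1=\eps^{M+1}\Re(e^{\lambda\tau}g)$ and, for $n\ge2$,
\[
u_n(\tau)=\int_0^\tau e^{(\tau-\tau')L}\Big(\eps Ru_{n-1}+\sum_{0<j<n}B(u_j,u_{n-j})\Big)(\tau')\,d\tau'.
\]
Let $b_n$ be the supremum of $\rho^{n-1}|u_n(\tau)|_\theta$ over $\theta>0$, $\tau\ge0$, $\rho>0$. By (c) and (d), $b_1\le C\eps$. Using (a) between $\theta$ and $\theta+\rho/(j+1)$ gives $|\nabla u_j|_\theta\le Cj\,b_j\rho^{-j}$. In the integral, (c) with $\Lambda=\gamma_0+\eta$ replaces $\theta$ by $\theta'=\theta+\Lambda(\tau-\tau')/\delta_0$, and $\rho(\theta',\tau')=\rho(\theta,\tau)+\eta(\tau-\tau')/\delta_0\le1$. So by (b),
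\[
|u_n(\tau)|_\theta\le Cn\Big(\eps b_{n-1}+\sum_{0<j<n}b_jb_{n-j}\Big)\int_0^\tau\Big(\rho(\theta,\tau)+\frac{\eta(\tau-\tau')}{\delta_0}\Big)^{-n}d\tau'.
\]
Hence $b_n\le C\delta_0(\eps b_{n-1}+\sum b_jb_{n-j})$, and comparison with the Catalan numbers gives $b_n\le C\eps(C\delta_0\eps)^{n-1}$.

Let $\theta_0=\eta/(2\gamma_0+6\eta)$, so that $\rho(\theta_0,\tau)\ge\theta_0$ for $\tau\le T$. For small $\eps$, the series $u=\sum u_n$ and its gradient converge geometrically on $\{\rho\ge\theta_0\}$. Thus $u$ is a solution on $[0,T]$, and $u-u_1=\cO(\eps^2|\log\eps|)$ in $|\cdot|_{\theta_0}$, hence locally uniformly.

Choose $(x_0,z_0)$, with $x_0$ rational, at which a component of $g$ does not vanish. Replacing $\eps$ by a comparable value, we may assume that $x_0/\eps=x_0$ in $\T^d$. Choose the phase of $g$ so that this component of $e^{\lambda T}g(x_0,z_0)$ is positive. By the choice of $\eta$, we have $e^{T\Re\lambda}\ge\eps^{-M+1/2}$. So $|u|\gtrsim\eps^{3/2}$ within a fixed distance of $(T,x_0,z_0)$, for $\tau\le T$. With $t_\eps=\eps T$, the numerator is therefore $\gtrsim\eps^K$, where $K$ depends only on $k,d,d'$. The denominator is $\cO(\eps^{\alpha(M+1-s)})$, and it suffices to take $M>s+K/\alpha$.
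\end{proof}

\end{document}
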